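\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Ff}{\mathbb F_2}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Ker}{\mathsf{Ker}}
\newenvironment{pf}[1][Proof]{\par\noindent{\sf #1.}\ }{\hfill$\Box$\par\bigskip}

\begin{document}

\title{Strong implicit definitions in three variables can need any
number of variables to become explicit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge3$ we give a three-variable theory of one binary
relation over which a fixed two-variable implicit definition has
exactly one solution in each model, while an explicit definition
needs exactly $n+1$ variables. Counting quantifiers and infinite
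conjunctions do not lower this number. Andr\'eka and N\'emeti reached
$n+1$ with an $n$-variable theory of an $n$-place relation. We also
determine, for all $n\ge3$, the bounds on the size of models under
which $n$-variable logic has the weak Beth property. For $n\ge5$ the
smallest counterexample has $n+3$ elements; theirs has $2n+1$.
\end{abstract}

\section{Introduction}

By Beth's theorem, a relation that is determined by first-order
axioms is defined by a first-order formula. The formula may need more
variables than the axioms do. It is natural to ask how many more, and
how large a model must be for this to happen.

An implicit definition is called \emph{strong} if it has exactly one
solution, rather than at most one, in every model of the background
theory. A logic has the \emph{weak Beth property} if it can make all
its strong implicit definitions explicit. The ordinary Beth property
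fails for the $n$-variable logic $\Ll_n$ when $n\ge2$, although it
holds if only models with at most $n+1$ elements are admitted
\cite{ACMNS}. Andr\'eka and N\'emeti \cite{AN14} proved that the weak
property fails for all $n\ge3$. They credit the case $n=3$ to Sain
and Simon, and the cases $n\ge5$ to Hodkinson \cite{Hodk}. Later they
proved that $\Ll_2$ has the weak property \cite{AN21}.

The example in \cite{AN14} uses an $n$-place relation on $2n+1$
points, and one extra variable makes it explicit. Hodkinson obtained
arbitrarily large gaps from the rigid structures of Gurevich and
Shelah \cite{GS}. As described in \cite{AN14}, his method starts at
five variables, and the large gaps are for implicit definitions that
need not have a solution in every model.

We strengthen the theorem of \cite{AN14} in two directions. First,
three variables and one binary relation suffice to refute the weak
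Beth property of every $\Ll_n$. The implicit definition is always the
same two-variable sentence, it is strong over all models, and every
gap occurs exactly (Theorem~\ref{main}). The gap has no computable
bound (Theorem~\ref{uniform}). Second, for $n\ge4$ the weak Beth
property holds on models with at most $m$ elements if and only if
$m\le n+2$, and for $n=3$ if and only if $m\le4$
(Theorem~\ref{small}).

The first construction uses the parity gadgets of Cai, F\"urer and
Immerman \cite{CFI}. Two later uses of these gadgets are close to
ours. Kiefer, Schweitzer and Selman \cite{KSS} found graphs of size
$O(k)$ that are characterized in three-variable counting logic but
whose orbits are not separated in $k$-variable counting logic. Dawar
and Khan \cite{DK}, following \cite{GS}, obtained rigid graphs of
size $O(k)$ with the latter property from uniquely solvable linear
systems. We need, at the same time, a theory with just one model and
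an implicit definition of an undefinable set. We get both by using
\emph{square} invertible systems, and we get the exact number of
variables by exchanging equations one at a time. Some consequences
are discussed at the end of the paper.

\section{The Main Theorem}

Languages are relational and include equality. The logic $\Ll_n$
consists of the first-order formulas whose variables, free or bound,
are among $v_0,\dots,v_{n-1}$; its relation symbols have at most $n$
places. We write $x,y,z$ for $v_0,v_1,v_2$. Substitution of variables
can be carried out inside $\Ll_n$: two variables are interchanged by
renaming, and $v_i$ is replaced by another variable $v_j$ by writing
$\exists v_i(v_i=v_j\land\varphi)$. Let $\Cc_n$, often denoted
$C^n_{\infty\omega}$, be $\Ll_n$ extended with infinite conjunctions
and the quantifiers $\exists^{\ge r}$.

Tuples $\bar a,\bar b$ of the same length $\le n$ have the same
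\emph{type}, written $\bar a\equiv\bar b$, if they satisfy the same
$\Ll_n$-formulas. This is preserved when entries are permuted or
deleted in the same way on both sides. In a finite model each
$\equiv$-class is defined by a single formula. Hence finite models
have the \emph{extension property}: if $\bar a\equiv\bar b$ have
length $<n$, then for each $c$ there is a $d$ with
$\bar ac\equiv\bar bd$.

Let $E$ be a binary and $D$ a unary relation symbol. Our implicit
definition is
\[
\Ker(D):\qquad
\forall x\,\bigl[D(x)\leftrightarrow\neg\exists y\,(E(x,y)\land D(y))\bigr].
\]
Its solutions are known as the \emph{kernels} of the directed graph
$E$.

\begin{thm}\label{main}(Every gap occurs with three variables.)
There is a constant $c$ such that for every $n\ge3$ there is an
$\Ll_3$-sentence $\theta_n$ in the language $\{E\}$ with the
following properties.
\begin{description}
\item[(i)] Up to isomorphism $\theta_n$ has exactly one model, and
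this model has at most $cn$ elements.
\item[(ii)] The model has exactly one kernel, so $\Ker(D)$ is a
strong implicit definition over $\theta_n$.
\item[(iii)] The kernel is defined by a formula of $\Ll_{n+1}$, but
by no formula of $\Cc_n$, and so by no formula of $\Ll_n$.
\end{description}
\end{thm}

Three variables cannot be replaced by two, by \cite{AN21}. The size
in (i) is optimal up to the constant, since in an $m$-element model
every automorphism-invariant set is definable with $m$ variables.

We first attach a directed graph to a matrix and axiomatize it. Then
we characterize the number of variables its kernel needs, and finally
we choose the matrix.

Call an $N\times N$ matrix $A$ over $\Ff$ \emph{admissible} if it is
invertible and each row has one or three nonzero entries. Let $S_i$
be the support of row $i$, and let $b\in\Ff^N$. The universe of the
graph $\Mm(A,b)$ is the disjoint union of the \emph{blocks}
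$P_1,\dots,P_N,Q_1,\dots,Q_N$. Here $P_i$ is a copy of $\Ff$, and
$Q_i$ is a copy of
\[ \textstyle\{q\in\Ff^{S_i}:\sum_{j\in S_i}q(j)=b_i\}. \]
There are edges
\begin{description}
\item[(E1)] from each point of $P_i$ to the other point of $P_i$;
\item[(E2)] from $q\in Q_i$ to the point $q(j)$ of $P_j$, for each
$j\in S_i$;
\item[(E3)] from all points of $P_i$ to all points of $Q_i$, and from
all points of $Q_i$ to all points of $Q_h$, for each $h\le i$.
\end{description}
The points with a loop are exactly those in the blocks $Q_i$. Put
$\Mm(A)=\Mm(A,0)$. It has at most $6N$ points, and each of its blocks
is a vector space. The points of $Q_i$ act as clauses; coding clauses
by kernels goes back to Chv\'atal \cite{Chv}.

\begin{lem}\label{categorical}
Let $A$ be admissible. Each $\Mm(A,b)$ has exactly one kernel, and
the kernel of $\Mm(A)$ consists of the zeros of $P_1,\dots,P_N$.
There is an $\Ll_3$-sentence $\theta_A$ whose only model, up to
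isomorphism, is $\Mm(A)$.
\end{lem}

\begin{pf}
A point with a loop belongs to no kernel, so consider a set $D$ of
points without loops. The kernel condition on $P_j$ says that $D$
contains exactly one point $\xi_j$ of $P_j$. The condition on $Q_i$
then says that each $q\in Q_i$ agrees with $\xi$ somewhere on $S_i$.
In other words, $(\xi_j+1)_{j\in S_i}\notin Q_i$. As $|S_i|$ is odd,
this means $\sum_{j\in S_i}\xi_j=b_i$. Thus kernels correspond to the
solutions of $A\xi=b$, which proves the first assertion.

Put $\chi_1(x):=E(x,x)$ and
$\chi_{i+1}(x):=E(x,x)\land\exists y(\chi_i(y)\land\neg E(y,x))$.
Then $\chi_i$ defines $\bigcup_{h\ge i}Q_h$ in $\Mm(A)$, so the
blocks are defined by
\[
\begin{array}{l}
Q_i(x):=\chi_i(x)\land\neg\chi_{i+1}(x),\\
P_i(x):=\neg E(x,x)\land\exists y(E(x,y)\land Q_i(y)).
\end{array}
\]
Say that $x,y$ \emph{agree at} $j$ if
$\exists z(P_j(z)\land E(x,z)\land E(y,z))$. Let $\theta_A$ state the
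following about the sets defined by these formulas.
\begin{description}
\item[(a)] They are nonempty and partition the universe, $|P_i|=2$,
and $|Q_i|=1$ if $|S_i|=1$.
\item[(b)] Outside the sets $Q_i\times P_j$ with $j\in S_i$, the
edges are exactly those in (E1) and (E3).
\item[(c)] For $j\in S_i$, each point of $Q_i$ has exactly one
successor in $P_j$.
\item[(d)] If $|S_i|=3$, then any two distinct points of $Q_i$ agree
at exactly one $j\in S_i$; and for each $x\in Q_i$ and $j\in S_i$,
some other point of $Q_i$ agrees with $x$ at $j$.
\end{description}
Each statement needs at most three variables and holds in $\Mm(A)$.

In any model of $\theta_A$, label the points of each $P_j$ by $0,1$.
By (c), each point of $Q_i$ determines a vector in $\Ff^{S_i}$. If
$|S_i|=3$, then by (d) these vectors are distinct, and they are one
vector together with the three vectors at Hamming distance two from
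it. So in all cases they are exactly the vectors with some fixed sum
$b_i$, and the model is isomorphic to $\Mm(A,b)$. Solve $A\xi=b$.
Adding $\xi_j$ on $P_j$ and $\xi|_{S_i}$ on $Q_i$ is an isomorphism
from $\Mm(A,b)$ to $\Mm(A)$.
\end{pf}

We turn to definability in $\Mm(A)$. A \emph{shift} is a function $t$
on a set of blocks with $t(B)\in B$ for each $B$. It is
\emph{coherent} if $t(Q_i)(j)=t(P_j)$ whenever $j\in S_i$ and both
blocks are in its domain. A \emph{$k$-family} is a nonempty set $W$
of coherent shifts, each defined on at most $k$ blocks, such that $W$
is closed under restrictions and each member defined on fewer than
$k$ blocks extends within $W$ to any given block. The family
\emph{moves} $P_j$ if $t(P_j)=1$ for some $t\in W$. We call $A$
\emph{$k$-loose} if some $k$-family moves some $P_j$. A $k$-loose
matrix is $l$-loose for $1\le l\le k$. The first half of the next
proof is the usual argument with bijections \cite{Hella}.

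\begin{lem}\label{loose}
Let $A$ be admissible and $k\ge3$. If $A$ is $k$-loose, then no
$\Cc_k$-formula defines the kernel of $\Mm(A)$, even after adding
binary relations that are unions of products of two blocks. If $A$ is
not $k$-loose, then an $\Ll_k$-formula defines the kernel.
\end{lem}

\begin{pf}
Let $W$ be a $k$-family that moves $P_j$. For $t\in W$ and a point
$a$ in a block $B$ of its domain, put $a^t=a+t(B)$. We claim that
$\varphi[\bar a]\Leftrightarrow\varphi[\bar a^t]$ for all
$\varphi\in\Cc_k$, all $t\in W$, and all assignments $\bar a$ of the
free variables of $\varphi$ for which $\bar a^t$ is defined.

The map $a\mapsto a^t$ permutes each block on which it is defined,
and it preserves the edges (E2) in both directions by coherence. This
gives the claim for atomic formulas. Negations and conjunctions are
immediate. The formula $\exists^{\ge r}v\,\psi$ has fewer than $k$
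free variables. Restrict $t$ to the blocks that meet $\bar a$, and
for each block $B$ extend this restriction to some $t_B\in W$ defined
at $B$. The map sending $b\in B$ to $b+t_B(B)$ is a permutation of
the universe. By induction it carries the witnesses for $\psi$ over
$\bar a$ onto those over $\bar a^t$. This proves the claim. So the
two points of $P_j$ satisfy the same $\Cc_k$-formulas, while just one
of them is in the kernel.

For the second assertion, let $W$ consist of the shifts $t$ on blocks
$B_1,\dots,B_l$, $l\le k$, such that $(t(B_1),\dots,t(B_l))$ has the
same $\Ll_k$-type as the tuple of zeros of these blocks. These shifts
are coherent, because there is an edge from the zero of $Q_i$ to the
zero of $P_j$ for $j\in S_i$. By the extension property and the
definability of the blocks, $W$ is a $k$-family. If it moves no
$P_j$, then the zero of each $P_j$ is the only point of its type, and
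the kernel is $\Ll_k$-definable.
\end{pf}

The next lemma is a version for square matrices of known facts about
random parity equations \cite{AD,DK}, and it uses the expansion
method of \cite{BW}. We give a full proof. Write $e_j$ for the $j$th
unit vector and $|v|$ for the number of nonzero entries of $v$.

\begin{lem}\label{random}
There is $\gamma>0$ such that for all large $N$ some admissible
$N\times N$ matrix is $\lfloor\gamma N\rfloor$-loose.
\end{lem}

\begin{pf}
Fix an integer $\lambda\ge2$ so large that $\alpha=(128\lambda)^{-4}$
and $\delta=\exp(-3\lambda/4)$ satisfy $24\delta\le\alpha$. Choose
$r_1,\dots,r_{\lambda N}\in\Ff^N$ independently, each as the sum of
three independent, uniformly random unit vectors. Then
$|r_i|\in\{1,3\}$. Put $r_I=\sum_{i\in I}r_i$, and let $d$ be the
codimension of the span of the $r_i$. We show that with positive
probability $d\le2\delta N+2$ and
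\begin{equation}\label{expand}
|I|\le2|r_I|\qquad\mbox{whenever }|I|\le\alpha N.
\end{equation}

Suppose that a set $I$ of size $s\ge1$ violates (\ref{expand}). Among
its $3s$ draws fewer than $s/2$ coordinates occur just once, so at
most $u=\lfloor7s/4\rfloor$ coordinates occur at all. For a given
$s\le\alpha N$, the probability that there is such an $I$ is at most
\[
\begin{aligned}
\binom{\lambda N}{s}\binom Nu\Bigl(\frac uN\Bigr)^{3s}
&\le\Bigl(\frac{\mathrm e\lambda N}{s}\Bigr)^{s}\mathrm e^{7s/4}
\Bigl(\frac{7s}{4N}\Bigr)^{5s/4}\\
&\le\bigl(32\lambda(s/N)^{1/4}\bigr)^s\le4^{-s}.
\end{aligned}
\]
So (\ref{expand}) fails with probability at most $1/3$. A vector $v$
with $|v|=pN$ is orthogonal to $r_i$ with probability
\[ \tfrac12\bigl(1+(1-2p)^3\bigr)=1-p(3-6p+4p^2)\le1-3p/4, \]
and hence to all the $r_i$ with probability at most $\delta^{|v|}$.
The expectation of $2^d$ is therefore at most
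$(1+\delta)^N\le2^{2\delta N}$, and $d>2\delta N+2$ has probability
at most $1/4$.

Fix a choice with both properties. For large $N$ we have
$d\le\alpha N/8$. Select a basis of the span from among the $r_i$,
and complete it to a basis of $\Ff^N$ with $d$ unit vectors. These
$N$ vectors are the rows of $A$. Let $V$ be the span of the $d$ added
unit vectors, and put $\gamma=\alpha/24$ and
$k=\lfloor\gamma N\rfloor$. We may assume $k\ge1$. Call $I$
\emph{small} if $|I|\le\alpha N/2$. Then:
\begin{description}
\item[$(*)$] If $I,I'$ are small and $r_{I\triangle I'}$ is congruent
modulo $V$ to a vector with at most $3k$ nonzero entries, then
$I\triangle I'$ is small.
\end{description}
Indeed, (\ref{expand}) applies to $I\triangle I'$ and gives
$|I\triangle I'|\le2(3k+d)\le\alpha N/2$.

Let $K=\{r_I+v: I\mbox{ small},\ v\in V\}$. It contains all rows of
$A$. For a set $X$ of at most $3k$ coordinates, the vectors of $K$
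supported in $X$ form a subspace $K_X$, by $(*)$. Call $f\in\Ff^X$
\emph{good} if it is orthogonal to $K_X$. If $X\subseteq Y$ and
$|Y|\le3k$, then $K_X=K_Y\cap\Ff^X$. So, by linear algebra, the good
functions on $X$ are exactly the restrictions of those on $Y$.

Given at most $k$ blocks, let $X$ be the union of the sets $\{j\}$
for the $P_j$ and $S_i$ for the $Q_i$ among them. A good $f$ on $X$
gives a coherent shift on these blocks, by $t(P_j)=f(j)$ and
$t(Q_i)=f|_{S_i}$. Here $f|_{S_i}\in Q_i$ because row $i$ lies in
$K_X$. By the preceding paragraph, all these shifts together form a
$k$-family. It moves $P_j$ if $e_j\notin K$.

It remains to exclude that all $e_j$ lie in $K$. Suppose that
$e_j\in r_{I_j}+V$ with $I_j$ small, for every $j$. Regard sets of
indices as vectors in $\Ff^{\lambda N}$. The small sets $I$ with
$r_I\in V$ form a subspace $Z$, by $(*)$. The linear map
$I\mapsto r_I$ is injective on $Z$ by (\ref{expand}), so
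$\dim Z\le d$. If $r_i=e_g+e_h+e_j$, then three applications of $(*)$
give $I_g\triangle I_h\triangle I_j\triangle\{i\}\in Z$. Hence $Z$
and $I_1,\dots,I_N$ span $\Ff^{\lambda N}$. This gives
$\lambda N\le N+d<2N$, a contradiction.
\end{pf}

To reach a prescribed number of variables, we lower the looseness in
steps of at most one.

\begin{lem}\label{exchange}
Let $A,A'$ be admissible, where $A'$ arises from $A$ by replacing row
$i$ with $e_j$. If $k\ge3$ and $A$ is $k$-loose, then $A'$ is
$(k-1)$-loose.
\end{lem}

\begin{pf}
Let $W$ be a $k$-family for $A$ that moves $P_l$. Choose
$\varepsilon$ such that some member of $W$ has value $1$ at $P_l$ and
value $\varepsilon$ at $P_j$. Let $W'$ consist of the shifts $t$ on
at most $k-1$ blocks with $t\cup\{(P_j,\varepsilon)\}\in W$. This is
a $(k-1)$-family that moves $P_l$ and takes only the value
$\varepsilon$ at $P_j$.

Suppose that $W'$ takes only one value $\xi_h$ at each $P_h$. Then
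$\xi\ne0$. For any $g$, take $t\in W'$ with domain $\{Q_g\}$. Since
$k-1\ge2$, it extends to each $P_h$ with $h\in S_g$, and coherence
gives $t(Q_g)=\xi|_{S_g}$. Thus $A\xi=0$, contrary to invertibility.
So $W'$ takes both values at some $P_h$.

The sums $t+t'$ of members of $W'$ with equal domains form a
$(k-1)$-family. It moves $P_h$ and takes only the value $0$ at $P_j$.
In $\Mm(A')$ the block $Q_i$ is replaced by a single point, the zero
vector on $\{j\}$. Use this point as the value at $Q_i$ in all the
sums defined there. The result is a $(k-1)$-family for $A'$ that
moves $P_h$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
By Lemma~\ref{random}, there is an admissible $n$-loose $N\times N$
matrix with $N=O(n)$. As long as some row has three nonzero entries,
replace it with a unit vector outside the span of the other rows.
This gives a sequence of admissible matrices that ends with a
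permutation matrix. A permutation matrix is not $2$-loose: each
$\{j\}$ is some $S_i$, and extending a shift from $P_j$ to $Q_i$
shows that its value at $P_j$ is $0$.

Let $A$ be the last $n$-loose matrix in the sequence. Its successor
is not $n$-loose, so $A$ is not $(n+1)$-loose, by
Lemma~\ref{exchange}. Put $\theta_n=\theta_A$. Then (i) and (ii)
follow from Lemma~\ref{categorical}, and (iii) from
Lemma~\ref{loose}.
\end{pf}

By Beth's theorem, the theory in Theorem~\ref{main} has to depend on
$n$. If only finite models are admitted, one sentence serves for all
$n$. Without the restriction to three variables this phenomenon is
known \cite{GS,Hodk,DHK}. Part (ii) below may be compared with
Friedman's work \cite{Fr} on the quantifier complexity of explicit
definitions.

\begin{thm}\label{uniform}(No bound on the gap.)
\begin{description}
\item[(i)] There is an $\Ll_3$-sentence $\theta$, with $E$ and five
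more binary relation symbols, such that each finite model of $\theta$
has exactly one kernel, but no formula of $\bigcup_k\Cc_k$ defines
the kernel in all these models.
\item[(ii)] No total computable function $f$ has the following
property: whenever $\Ker(D)$ is a strong implicit definition over an
$\Ll_3$-sentence $\psi$, with all models admitted, it has an explicit
definition with at most $f(\psi)$ variables.
\end{description}
\end{thm}

\begin{pf}
(i) We put the inverse matrix into the model. The new symbols are
$\sim,F_1,F_2,F_3,G$, and $\theta$ states the following.
\begin{itemize}
\item The relation $\sim$ is an equivalence; call its classes
\emph{levels}. Each of $F_1,F_2,F_3,G$ is a union of products of two
levels. Each $F_s$ induces a total function $f_s$ on the levels, and
$S_i:=\{f_1(i),f_2(i),f_3(i)\}$ has one or three elements for each
level $i$.
\item We have $x\sim y$ if and only if
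$\exists z(F_s(x,z)\land G(z,y))$ holds for an odd number of
$s\in\{1,2,3\}$.
\item Each level $i$ consists of a set $P_i$ of two points without
loops and a nonempty set $Q_i$ of points with loops, and $|Q_i|=1$ if
$|S_i|=1$. The edges between points without loops are those in (E1).
Edges from $Q_i$ to $P_j$ occur only for $j\in S_i$, and (c) and (d)
hold.
\end{itemize}
Three variables suffice, since for $x$ in level $i$ the condition
$z\in P_{f_s(i)}$ is expressed by $F_s(x,z)\land\neg E(z,z)$.

In a finite model, let $A$ be the square matrix with row supports
$S_i$. The second item says that $AG$ is the identity matrix, so $A$
is admissible. As in Lemma~\ref{categorical}, the graph $E$ has the
same loops as some $\Mm(A,b)$ and differs from it only in edges that
end in points with loops. Such edges do not affect kernels, so there
is exactly one kernel. Conversely, every $\Mm(A)$ expands to a model
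of $\theta$ with levels $P_i\cup Q_i$. Now apply Lemmas~\ref{loose}
and~\ref{random}.

(ii) Let $T$ be a deterministic Turing machine, started on a blank
one-way tape. Take new binary symbols $<$ and $H_a$, where $a$ ranges
over the tape symbols, each possibly marked with a state. We read
$H_a(x,y)$ as ``at time $x$, cell $y$ contains $a$''. Let $\psi_T$ be
the conjunction of $\theta$ and the following statements. The new
relations are unions of products of two levels. The levels are
linearly ordered by $<$, there is a first level, and each level that
is not last has an immediate successor. At the first time the cells
hold the initial configuration. The relation $H_a$ is empty if $a$ is
marked with a halting state. Finally, for each local rule
$(a,b,c)\mapsto b'$ of $T$, and all $x,y$,
\[
\begin{aligned}
&\exists z(z\lessdot y\land H_a(x,z))\land H_b(x,y)\land
\exists z(y\lessdot z\land H_c(x,z))\\
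&\qquad\to\forall z(x\lessdot z\to H_{b'}(z,y)),
\end{aligned}
\]
and similarly for the first cell. Here $x\lessdot y$ abbreviates
$x<y\land\neg\exists z(x<z\land z<y)$. Thus $\psi_T\in\Ll_3$ is
computable from $T$.

Suppose that $T$ halts after exactly $s$ steps. In a model with
infinitely many levels, the first $\omega$ levels would record the
whole computation, including the halting state. So every model of
$\psi_T$ has finitely many levels, each with at most six points.
By (i), $\Ker(D)$ is a strong implicit definition over $\psi_T$. On
the other hand, every model of $\theta$ with $s$ levels expands to a
model of $\psi_T$, by recording the times and cells $0,\dots,s-1$. By
Lemmas~\ref{loose} and~\ref{random}, a function $f$ as in (ii) would
satisfy $f(\psi_T)>\lfloor\gamma s\rfloor$ once $s$ exceeds an
absolute constant. This would bound $s$ computably in $T$ and decide
the halting problem.
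\end{pf}

\section{The Smallest Counterexamples}

Let $\Ll_n^{\le m}$ be $\Ll_n$ with only the models of at most $m$
elements admitted. Its weak Beth property says the following. If
$\Th$ and $\Sigma(D)$ are sets of $\Ll_n$-sentences, and $\Sigma(D)$
has exactly one solution in each admitted model of $\Th$, then a
single $\Ll_n$-formula in the language of $\Th$ defines the solution
in all these models. Here $D$ may have up to $n$ places.

\begin{thm}\label{small}(The size at which weak Beth fails.)
\begin{description}
\item[(i)] For $n\ge4$, the logic $\Ll_n^{\le m}$ has the weak Beth
property if and only if $m\le n+2$. The logic $\Ll_3^{\le m}$ has it
if and only if $m\le4$.
\item[(ii)] Let $n\ge5$, and admit all models. There is an
$\Ll_n$-theory with exactly one model up to isomorphism, of size
$n+3$, over which some strong implicit $\Ll_n$-definition of a unary
relation has no explicit $\Ll_n$-definition. No smaller size is
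possible.
\end{description}
\end{thm}

For the positive part we describe the types in models with at most
$n+2$ elements. Types are $\Ll_n$-types, with $n\ge3$, and the type
of $c$ \emph{over} $\bar a$ is the type of $\bar ac$. A model is
\emph{homogeneous} if $\bar a\equiv\bar b$ implies that an
automorphism maps $\bar a$ to $\bar b$. It is \emph{exceptional} if
it has $n+2$ elements, its injective $(n-1)$-tuples all have the same
type, and its injective $n$-tuples have exactly two types. Passing to
an equivalent model with many automorphisms is also the strategy of
\cite{AN21}.

\begin{lem}\label{classify}
Every model $\Mm$ with at most $n+2$ elements is homogeneous or
exceptional.
\end{lem}

\begin{pf}
By the extension property, it suffices to find automorphisms for
equivalent injective tuples of length $\min(n,|M|)$. If $|M|\le n$,
the map $\bar a\mapsto\bar b$ is itself an automorphism. So let
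$|M|>n$.

Equivalent injective $(n-1)$-tuples have the same set of types
realized over them. Call $\Mm$ \emph{balanced} if the numbers of
realizations always agree as well. A permutation $g$ of $M$
\emph{respects} an $n$-element set if $\bar x\equiv g\bar x$ for one,
and hence every, enumeration $\bar x$ of it. A permutation that
respects all $n$-element sets is an automorphism. In a balanced
model, counting realizations gives:
\begin{description}
\item[$(\dagger)$] If $|Y|=n-1$ and $g$ respects all $n$-element
supersets of $Y$ except possibly one, then it respects that one too.
\end{description}
If $|M|=n+1$, only two points lie outside an injective
$(n-1)$-tuple, so $\Mm$ is balanced. For injective $n$-tuples
$\bar a\equiv\bar b$, the permutation extending
$\bar a\mapsto\bar b$ is then an automorphism by $(\dagger)$. From
now on, $|M|=n+2$ and $\Mm$ is not exceptional.\medskip

\emph{We show that $\Mm$ is balanced.} Otherwise there are injective
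$(n-1)$-tuples $\bar a\equiv\bar b$ whose three outside points
realize two types, with multiplicities $1,2$ over $\bar a$ and $2,1$
over $\bar b$. Let $u,v,w$ be the points outside $\bar a$, with
$\bar av\equiv\bar aw$. The type $\tau$ of $\bar au$ is realized once
over $\bar a$ and twice over $\bar b$. Write
$\bar a_l=(a_1,\dots,a_l)$, and similarly $\bar b_l$.

For some $l$ with $0\le l\le n-2$, the points outside $\bar a_l$ do
not all have the same type over $\bar a_l$. Indeed, otherwise
induction and the extension property show that every injective
$l$-tuple is equivalent to $\bar a_l$, for $l\le n-1$. Every
injective $n$-tuple is then equivalent to $\bar au$ or $\bar av$, and
$\Mm$ is exceptional. Take the largest such $l$.

Suppose first that $l<n-2$, or that $l=n-2$ and $u,v,w$ have the same
type over $\bar a_l$. In both cases the points outside $\bar a_{l+1}$
have a common type over $\bar a_l$. So $a_{l+1}$ is the only point of
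its type over $\bar a_l$. This is expressible, as $l+2\le n$, and
hence the same holds for $b_{l+1}$ over $\bar b_l$. Let
$\varphi(x_1,\dots,x_{n-1},y)$ define $\tau$, and put
$\varphi'=\exists x_{l+1}\varphi$. By the uniqueness just shown,
$\varphi$ and $\varphi'$ have the same solutions $y$ over $\bar a$,
and also over $\bar b$. But $x_{l+1}$ is not free in $\varphi'$, so
the $n$-variable formula
\[
\forall y\,\forall x_{l+1}\,\bigl[\bigl(\varphi'\land
\exists y(y=x_{l+1}\land\varphi')\bigr)\to y=x_{l+1}\bigr]
\]
says that there is at most one solution. It holds of $\bar a$ and
fails of $\bar b$, a contradiction.

In the remaining case $l=n-2$, and the type $\rho$ of $u$ over
$\bar a_l$ differs from that of $v$ and $w$. With two spare variables
we can say whether a type is realized over $\bar a_l$ never, once, or
at least twice. Only four points lie outside $\bar a_l$, so this
information determines all the multiplicities. They are therefore the
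same over $\bar b_l$. Discarding $a_{n-1}$ and $b_{n-1}$, which
realize the same type, we find that exactly one point outside
$\bar b$ has type $\rho$ over $\bar b_l$. But both realizations of
$\tau$ over $\bar b$ are such points. This contradiction shows that
$\Mm$ is balanced.\medskip

\emph{We show that $\Mm$ is homogeneous.} Let $\bar a\equiv\bar b$ be
injective $n$-tuples, with outside points $u,v$ and $u',v'$. Two
permutations extend $\bar a\mapsto\bar b$, say $g$ with $g(u)=u'$ and
$h$ with $h(u)=v'$. Say that one of them \emph{works at} $i$ if it
respects both sets obtained from $\{a_1,\dots,a_n\}$ by replacing
$a_i$ with $u$ or with $v$. Apply balance to $\bar a,\bar b$ with
their $i$th entries deleted. It shows that $g$ or $h$ works at $i$.

We claim that one of them works at every $i$. Otherwise there are
$i\ne j$ such that only $g$ works at $i$ and only $h$ works at $j$.
Delete the entries $i,j$ from $\bar a,\bar b$ to get $\bar c,\bar d$.
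Write $[x,y]$ for the type of $\bar cxy$ and $[x,y]'$ for that of
$\bar dxy$. Then there are types $\sigma_0\ne\sigma_1$ and
$\tau_0\ne\tau_1$ with
\[
\begin{array}{ll}
\sigma_0=[a_j,u]=[b_j,u']',\qquad&\sigma_1=[a_j,v]=[b_j,v']',\\
\tau_0=[a_i,u]=[b_i,v']',&\tau_1=[a_i,v]=[b_i,u']'.
\end{array}
\]
It follows that $\bar cu$, $\bar cv$, $\bar du'$ and $\bar dv'$ are
all equivalent. Let $Z$ be the multiset of the three types $[x,u]$
with $x$ outside $\bar cu$. By balance, $Z$ equals the corresponding
multisets for $v$, $u'$ and $v'$. So $Z$ contains each of the four
multisets $\{\sigma_p,\tau_q\}$, $p,q\in\{0,1\}$. As $Z$ has three
members, some $\sigma_p$ equals some $\tau_q$, and this type occurs
twice in $Z$. Only one place is left for
$\{\sigma_{1-p},\tau_{1-q}\}$, which needs two. This proves the
claim.

Say $g$ works at every $i$. Then it respects the complements of
$\{u,v\}$, $\{u,a_i\}$ and $\{v,a_i\}$, for all $i$. Apply
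$(\dagger)$ with $Y=M\setminus\{u,a_i,a_j\}$. It shows that $g$ also
respects the complement of each pair $\{a_i,a_j\}$. So $g$ is an
automorphism.
\end{pf}

Below we use the standard back-and-forth criterion. Suppose that each
partial isomorphism with fewer than $n$ points between two models
extends to any given point of either model. Then partial isomorphisms
with at most $n$ points preserve all $\Ll_n$-formulas.

\begin{lem}\label{exceptional}
If $n\ge4$, every exceptional model $\Mm$ satisfies the same
$\Ll_n$-sentences as some homogeneous model with $n+1$ elements.
\end{lem}

\begin{pf}
Let $R$ be one of the two classes of injective $n$-tuples, and let
$\rho\in\Ll_n$ define it. Every injective $(n-1)$-tuple extends into
both classes. The permutations of the $n$ positions act on the two
classes, either trivially or through their sign. In the first case,
colour each pair of points by the class of its complement. This is a
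two-colouring of the pairs from $n+2\ge6$ points with no
monochromatic triangle, which is impossible. So the odd permutations
interchange the classes.

Let $R'$ be the set of injective $n$-tuples from $M'=\{0,\dots,n\}$
that become even permutations when the missing number is appended.
Odd permutations of positions interchange $R'$ with the other
injective tuples, and every injective $(n-1)$-tuple has extensions of
both kinds. Hence the back-and-forth criterion applies to $(M,R)$ and
$(M',R')$.

In $\Mm$ the type of a tuple is determined by equality and $R$. So
each basic relation of $\Mm$ has a quantifier-free definition from
these. Define $\Mm'$ from $R'$ by the same formulas. Then $\Mm$ and
$\Mm'$ satisfy the same $\Ll_n$-sentences, and $\rho$ defines $R'$ in
$\Mm'$. Equivalent tuples of $\Mm'$ therefore agree on equality and
$R'$. So an even permutation of $M'$ maps one to the other, and even
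permutations are automorphisms of $\Mm'$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{small}]
We begin with the positive part. Let $n\ge4$ and $m\le n+2$, or let
$n=3$ and $m\le4$. Let $\Sigma(D)$ be a strong implicit definition
over $\Th$ in $\Ll_n^{\le m}$. Let $\Th^+$ be $\Th$ together with the
first-order sentence ``there are at most $m$ elements'', and let
$\Mm\models\Th^+$. By Lemmas~\ref{classify} and~\ref{exceptional},
some homogeneous $\Mm'\models\Th^+$ satisfies the same
$\Ll_n$-sentences. The solution in $\Mm'$ is unique, so it is
invariant under automorphisms. It is therefore a union of
$\equiv$-classes, and some $\varphi\in\Ll_n$ defines it. The
$\Ll_n$-sentences $\Sigma(\varphi)$ hold in $\Mm'$, hence in $\Mm$.
Thus $\varphi$ defines the solution in $\Mm$ too.

By compactness there are $\varphi_1,\dots,\varphi_s\in\Ll_n$ such
that in each model of $\Th^+$ one of them defines the solution. By
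compactness again, some finite conjunction $\sigma(D)$ of members of
$\Sigma(D)$ has at most one solution in each model of $\Th^+$. Then
$\bigvee_i(\sigma(\varphi_i)\land\varphi_i)$ is an explicit
definition in $\Ll_n$.\medskip

Next we give the example with $n+3$ points, for $n\ge4$. It uses the
bigness condition of \cite{AN14}. Take unary symbols $U,V$ and an
$n$-place symbol $R$. Call a tuple \emph{proper} if it is injective
and lies in $U^{n-2}\times V^2$. The $\Ll_n$-theory $\Th$ states the
following.
\begin{itemize}
\item The sets $U,V$ partition the universe, $|U|=n-1$ and
$|V|\ge4$. If $n\ge5$, then also $|V|\le4$.
\item All tuples in $R$ are proper. Interchanging the last two
entries of a proper tuple changes the truth value of $R$.
\item (Bigness.) Given a proper tuple and a position, some choice of
the entry in that position gives a tuple in $R$, and some choice
gives a proper tuple outside $R$.
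\end{itemize}
Consider a model with $n+3$ elements; for $n\ge5$ there are no
others. For each injective $\bar u\in U^{n-2}$, the relation
$R(\bar u,\cdot,\cdot)$ is a tournament on the four points of $V$
with all out-degrees $1$ or $2$. Up to isomorphism there is just one
such tournament. Indeed, two points have out-degree $2$; name them so
that $0\to1$, and name the other two so that $2\to3$. The degrees
then force
\[ 1\to2,\qquad 1\to3,\qquad 0\to2,\qquad 3\to0. \]
Extend $\bar u$ to an enumeration of $U$ by appending the missing
point. By bigness, exchanging an entry of $\bar u$ with this point
reverses the tournament. These exchanges generate all permutations.
So the enumerations of one parity give the tournament above, and the
others give its reverse. Conversely, this description defines a model
of $\Th$. Thus $\Th$ has exactly one model of size $n+3$ up to
isomorphism.

Let $\Sigma(D)$ say that $D$ is a two-element subset of $V$ and that
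\[
\neg\exists\bar u\,\exists v\,\bigl[\exists w(D(w)\land R(\bar u,w,v))
\land\exists w(D(w)\land R(\bar u,v,w))\bigr].
\]
This uses $n$ variables. It says that no directed path of length two
joins the two points of $D$. The paths $130$, $012$, $013$, $123$ and
$302$ exclude all pairs but $\{1,2\}$. That pair is a solution,
because $0\to1,2$ and $1,2\to3$.

We check the back-and-forth criterion from the model to itself. Take
a partial isomorphism with fewer than $n$ points, and a new point
$a$. If its domain together with $a$ is not the set of entries of a
proper tuple, send $a$ to any unused point of the same sort.
Otherwise list this set as a proper tuple, and use bigness to choose
the image of $a$ so that the truth value of $R$ on this tuple is
preserved. The other proper listings are then preserved too, since a
reordering changes the truth value exactly when it is odd. Hence all
points of $V$ have the same type, and $\{1,2\}$ is not
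$\Ll_n$-definable. This proves (ii), where minimality follows from
the positive part. It also shows that $\Ll_n^{\le n+3}$ lacks the
weak Beth property for all $n\ge4$.\medskip

For $n=3$ we need an example with five points. Let $\Th$ say that
there are at least two points, that $R$ is a symmetric relation of
injective triples, and that each injective pair extends both to a
triple in $R$ and to an injective triple outside $R$. A model has at
least four points. It cannot have exactly four, since any two of its
four three-element subsets would have opposite truth values. In a
model with five points, join two points if the complementary triple
is in $R$. The axioms say that this graph has no triangle and no
independent triple. Equivalently, it is a pentagon.

Let $\Sigma(D)$ say that the binary relation $D$ is an undirected
graph without loops in which three distinct points span two edges if
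they are in $R$, and one edge otherwise. Every solution on five
points is a pentagon. In a pentagon, a triple spans two edges if the
complementary pair is an edge, and one edge otherwise. So the graph
defined above is the unique solution. The back-and-forth criterion
holds directly by $\Th$. Hence all injective pairs have the same
type, and the solution is not $\Ll_3$-definable.\medskip

Finally, let $m_0$ be $n+3$ or $5$, respectively, and let $m>m_0$. In
both examples $\Th$ has no model with fewer than $m_0$ elements. Add
$m-m_0$ unary symbols that are required to name distinct points, and
confine the old relations, $D$, $\Th$ and $\Sigma(D)$ to the
remaining points. There is then just one model with at most $m$
elements. The back-and-forth arguments persist, with the named points
kept fixed. So $\Ll_n^{\le m}$ lacks the weak Beth property as well.
\end{pf}

Theorem~\ref{main} shows that no logic whose expressive power lies
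between $\Ll_3$ and some $\Cc_n$ has the weak Beth property. This
holds already for a single binary relation, and whether or not
infinite models are admitted. Equality is not needed either. In
$\theta_n$, replace $x=y$ with the three-variable formula saying that
$x$ and $y$ have the same successors and the same predecessors. A
graph satisfies the new sentence exactly when its quotient by this
equivalence satisfies $\theta_n$, and $\Mm(A)$ is still a model. A
kernel never separates equivalent points, so every model still has
exactly one kernel.

With counting, the failure begins at two variables. We use a
structure from \cite{KSS}: the complete graph on six points,
partitioned into perfect matchings $E_1,\dots,E_5$. Two-variable
counting logic expresses this description. All points satisfy the
same $\Cc_2$-formulas, since each has exactly one neighbour in each
matching. Now $E_1\cup E_2$ is a hexagon, and the other edges form
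two triangles and three long diagonals. Each of $E_3,E_4,E_5$ must
contain a long diagonal, and so contains exactly one. Therefore ``$D$
is an edge of $E_3$ and no point has two $(E_1\cup E_2)$-neighbours
in $D$'' is a strong implicit definition of a two-element set, and it
has no explicit definition in $\Cc_2$. So the theorem of \cite{AN21}
does not extend to counting quantifiers.

The ordinary Beth property fails as soon as models of size $n+2$ are
admitted \cite{ACMNS}. By Theorem~\ref{small}, for $n\ge4$ the weak
property survives for exactly one more element. The logics
$\Ll_n^{\le n+2}$, $n\ge4$, thus separate the two properties, as
$\Ll_2$ does. For $n=3,4$, our smallest examples rely on the bound on
the size of models, and we have not determined the least size of a
counterexample when all models are admitted.

\begin{thebibliography}{99}

\bibitem{ACMNS} H. Andr\'eka, S. D. Comer, J. X. Madar\'asz,
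I. N\'emeti and T. Sayed Ahmed, Epimorphisms in cylindric algebras
and definability in finite variable logic. \emph{Algebra Universalis}
61 (2009), 261--282.

\bibitem{AN14} H. Andr\'eka and I. N\'emeti, Finite-variable logics
do not have weak Beth definability property. arXiv:1409.5059, 2014.

\bibitem{AN21} H. Andr\'eka and I. N\'emeti, Two-variable logic has
weak, but not strong, Beth definability. \emph{J. Symbolic Logic} 86
(2021); arXiv:2010.00901.

\bibitem{AD} A. Atserias and A. Dawar, Definable inapproximability:
new challenges for Duplicator. arXiv:1806.11307, 2018.

\bibitem{BW} E. Ben-Sasson and A. Wigderson, Short proofs are
narrow---resolution made simple. \emph{J. ACM} 48 (2001), 149--169.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower
bound on the number of variables for graph identification.
\emph{Combinatorica} 12 (1992), 389--410.

\bibitem{Chv} V. Chv\'atal, On the computational complexity of
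finding a kernel. Report CRM-300, Universit\'e de Montr\'eal, 1973.

\bibitem{DHK} A. Dawar, L. Hella and Ph. G. Kolaitis, Implicit
definability and infinitary logic in finite model theory. In
\emph{Proc. ICALP 1995}, Lecture Notes in Computer Science 944,
Springer, 1995.

\bibitem{DK} A. Dawar and K. Khan, Constructing hard examples for
graph isomorphism. arXiv:1809.08154, 2018.

\bibitem{Fr} H. Friedman, The complexity of explicit definitions.
\emph{Advances in Mathematics} 20 (1976), 18--29.

\bibitem{GS} Y. Gurevich and S. Shelah, On finite rigid structures.
\emph{J. Symbolic Logic} 61 (1996), 549--562.

\bibitem{Hella} L. Hella, Logical hierarchies in PTIME.
\emph{Information and Computation} 129 (1996), 1--19.

\bibitem{Hodk} I. Hodkinson, Finite variable logics. \emph{Bull.
EATCS} 51 (1993), 111--140; addendum in vol.~52 (1994).

\bibitem{KSS} S. Kiefer, P. Schweitzer and E. Selman, Graphs
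identified by logics with counting. arXiv:1503.08792, 2015.

\end{thebibliography}

\end{document}
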